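\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fin}[1]{[#1]^{<\omega}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ST}{\mathcal{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

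\title[Good frames and superstability]{On the existence of good frames in superstable abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Superstability in a cardinal $\mu$ does not imply the existence of a good $\mu$-frame. Whenever $\mu^{\aleph_0}=\mu$ or $\mu\ge\beth_\omega$, we construct in ZFC a $\mu$-tame abstract elementary class with a monster model which is superstable, with symmetry, in every $\lambda\ge\mu$, but has no superlimit model of size $\mu$. Its limit models are not closed under unions of chains. At $\aleph_1$, such a failure along a countable chain is possible exactly when $\bb=\aleph_1$. In the positive direction, $\mu$-superstability alone implies that $\mu$-forking has local character and continuity along every chain of limit models of countable cofinality.
\end{abstract}

\maketitle

\tableofcontents

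\section{Introduction}

Good frames \cite[II.2.1]{She09} axiomatize, in a single cardinal $\mu$, the behavior of forking in a superstable theory. Much of the local structure theory of abstract elementary classes (AECs) starts from such a frame. What one usually has in hand, for example below a categoricity cardinal, is only $\mu$-superstability. This paper is about the distance between the two.

Let $\K$ be an AEC and $\mu\ge\LS(\K)$. For models of size $\mu$, we say that $N$ is \emph{$(\mu,\delta)$-limit over $M_0$} if $\delta<\mu^+$ is a limit ordinal and $N$ is the union of an increasing continuous chain $\seq{M_i:i<\delta}$ with each $M_{i+1}$ universal over $M_i$. A \emph{limit model} is a model of this form. A Galois type $p\in\gS(N)$ \emph{$\mu$-splits over $M$} if there are $N_1,N_2\in\K_\mu$ between $M$ and $N$ and $f:N_1\cong_M N_2$ with $f(p\rest N_1)\ne p\rest N_2$. It \emph{does not $\mu$-fork over $M$} if it does not $\mu$-split over some $M_0$ over which $M$ is universal.

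The class $\K$ is \emph{$\mu$-superstable} if $\K_\mu$ is nonempty, has amalgamation, joint embedding and no maximal models, $\K$ is stable in $\mu$, and every type over the union of a chain as above does not $\mu$-split over some $M_i$. Vasey \cite{Vas17} proved that $\mu$-forking then has the uniqueness property over limit models. Granting symmetry, two conditions remain before it is a good frame on the limit models:

\begin{itemize}
\item[(U)] The union of an increasing chain of limit models in $\K_\mu$, of length less than $\mu^+$, is a limit model.
\item[(L)] Every type over the union of such a chain does not $\mu$-fork over some member of the chain.
\end{itemize}

Condition (U) corresponds to the axiom that a good frame has a \emph{superlimit}: a model which is universal in its cardinality, is not maximal, and whose isomorphic copies are closed under unions of chains of length less than $\mu^+$. Condition (L) is the missing axiom singled out in \cite[\S1]{Vas17}, where it is labeled (5+). Our main result is that (U) can fail, even in classes that are otherwise very well behaved.

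\textbf{Theorem \ref{main-thm}.}
Let $\mu$ be an infinite cardinal with $\mu^{\aleph_0}=\mu$ or $\mu\ge\beth_\omega$. There is a $\mu$-tame AEC $\K$ with $\LS(\K)=\mu$, amalgamation, joint embedding and no maximal models, which is $\lambda$-superstable and has $\lambda$-symmetry for every $\lambda\ge\mu$, but has no superlimit in $\mu$. In particular, no cofinal subclass of $\K_\mu$ carries a good $\mu$-frame.

We make four comments on the statement.

First, the theorem is proven in ZFC. Under GCH, it applies to every uncountable $\mu$.

Second, it shows that the known positive results cannot be made local. In a tame AEC with a monster model, superstability gives superlimits and good frames in all large enough cardinals \cite{BV17}, and the various definitions of superstability are eventually equivalent \cite{GV17}. In fact $\mu$-tameness and $\mu$-superstability already give a good $\mu^+$-frame \cite[\S6]{VV17}. By Theorem \ref{main-thm}, $\mu^+$ cannot be replaced by $\mu$. Also, the definition of superstability by splitting does not imply Shelah's definition by superlimits in the same cardinal.

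Third, the failure cannot be repaired by naming the elements of a model of size $\mu$ (Corollary \ref{constants}). It concerns only the closure of the limit models under unions: (L) holds in the example.

Fourth, some set theory is unavoidable. Recall that $\bb$ is the least size of a subset of ${}^\omega\omega$ which is unbounded under eventual domination.

\begin{cor}\label{b-cor}
The following are equivalent, hence the second statement is independent of ZFC.
\begin{enumerate}
\item $\bb>\aleph_1$.
\item In every $\aleph_1$-superstable AEC, the union of an increasing $\omega$-chain of $(\aleph_1,\omega)$-limit models is an $(\aleph_1,\omega)$-limit model.
\end{enumerate}
\end{cor}

The models in our example are trees whose leaves have colors, but the colors are not part of the structure. They are recorded only up to a change of coordinates, by a parity coding of the kind introduced by Hart and Shelah \cite{HS90}. A submodel fixes coordinates for everything outside it, so Galois types see the colors and are easy to analyze. An isomorphism can recolor the leaves below finitely many nodes at will. However, there is a set of nodes below all of which it cannot recolor simultaneously. Adding these nodes one at a time produces the required chain.

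We now turn to (L). It has been derived from weak tameness (see \cite[\S1]{Vas17}) and, below a categoricity cardinal, from the weak GCH \cite{Vas19}. For almost good frames, where continuity is assumed, see \cite{JS}. For chains of countable cofinality, we need no extra hypothesis at all.

\textbf{Theorem \ref{lc-thm}.}
If $\K$ is $\mu$-superstable, then (L) holds for every chain of countable cofinality, whether or not its union is a limit model. Types over the union are determined by their restrictions to the members of the chain.

The proof rests on an amalgamation theorem (Theorem \ref{free-thm}) which makes \emph{all types based on one model} independent from another model. The closest earlier results are the disjoint nonforking amalgamation theorems \cite[5.36]{Vas19} and \cite{Bea26}, which assume a form of symmetry and control the types of chosen elements. As a by-product, nonsplitting over a limit model is transitive (Corollary \ref{trans-cor}). This gives a correct form of \cite[Exercise 12.9]{Bal09}, whose status is discussed in \cite[\S1]{Vas17}.

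Corollary \ref{b-cor} follows quickly from the results of Section \ref{main-sec}:

\begin{proof}[Proof of Corollary \ref{b-cor}]
If $\bb>\aleph_1$, apply Theorem \ref{b-thm}. If $\bb=\aleph_1$, there is an $(\omega,\aleph_1)$-guessing family by Lemma \ref{guess-exist}. The class built from it is $\aleph_1$-superstable by Lemma \ref{ss-lem}, and it violates (2) by Lemmas \ref{limit-char} and \ref{bad-chain}.
\end{proof}

Two questions are left open. We do not know whether $\mu$-superstability implies (L) for chains of uncountable cofinality. We also do not know whether ZFC alone gives a failure of (U) at $\aleph_1$, along a chain of length $\omega_1$.

\section{The main theorem}\label{main-sec}

We assume the basic theory of AECs as in \cite{Bal09}. The construction is based on the following combinatorial object.

\begin{defin}
Let $\theta\le\mu$ be infinite cardinals. A \emph{$(\theta,\mu)$-guessing family} is a set $J$ of at most $\mu$ functions from $\theta$ to $\fin{\mu}$ with the following property. For every $u:\theta\to\fin{\mu}$ there is $j\in J$ such that $u(n)\subseteq j(n)$ for infinitely many $n<\theta$.
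\end{defin}

We will use Shelah's revised GCH theorem \cite{She00} in this form.

\begin{fact}\label{rgch}
Let $\mu\ge\beth_\omega$. For every large enough regular $\theta<\beth_\omega$, there is $\mathcal P\subseteq[\mu]^{\theta}$ of size $\mu$ such that each subset of $\mu$ of size $\theta$ is covered by fewer than $\theta$ members of $\mathcal P$.
\end{fact}

\begin{lem}\label{guess-exist}
If $\mu^{\aleph_0}=\mu$ or $\mu=\aleph_1=\bb$, there is an $(\omega,\mu)$-guessing family. If $\mu\ge\beth_\omega$, there is a $(\theta,\mu)$-guessing family for some $\theta<\beth_\omega$.
\end{lem}
\begin{proof}
If $\mu^{\aleph_0}=\mu$, take all functions from $\omega$ to $\fin{\mu}$.

Suppose $\mu=\aleph_1=\bb$. Fix an unbounded $B\subseteq{}^\omega\omega$ of size $\aleph_1$, and bijections $e_\alpha:\omega\to\alpha$ for infinite $\alpha<\omega_1$. Let $J$ consist of the functions $n\mapsto\{e_\alpha(m):m<g(n)\}$ with $g\in B$. Given $u$, choose $\alpha$ containing every $u(n)$, and then $h$ with $u(n)\subseteq\{e_\alpha(m):m<h(n)\}$. Some $g\in B$ exceeds $h$ infinitely often.

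Suppose $\mu\ge\beth_\omega$. Take an uncountable $\theta$ and $\mathcal P$ as in Fact \ref{rgch}, and close $\mathcal P$ under finite unions. Let $J$ consist of the functions $j$ such that $j(n)=\emptyset$ for all but countably many $n$, and $\bigcup_n j(n)$ is contained in a member of $\mathcal P$. Then $|J|\le\mu\cdot\theta^{\aleph_0}=\mu$. Given $u$, cover $\bigcup_n u(n)$ by fewer than $\theta$ members of $\mathcal P$. Each $u(n)$ is contained in a finite union of them, and there are fewer than $\theta$ such unions. So one union contains $u(n)$ for infinitely many $n$, and some $j\in J$ agrees with $u$ infinitely often.
\end{proof}

\emph{Until the end of the proof of Theorem \ref{main-thm}, fix a $(\theta,\mu)$-guessing family $J$.} Enlarging $J$, we may assume that for each $\xi<\mu$ it contains the constant function $j_\xi$ with value $\{\xi\}$. Thus $|J|=\mu$.

\begin{defin}
A \emph{tree} is a tuple $\TT=(X,P,\pi,k,\chi)$, where $X$ and $P$ are disjoint sets of \emph{nodes}, $\pi:P\to X$, $k:X\to\theta$, and $\chi:P\to\mathbb Z/2$. We call $c\in P$ a \emph{child} of $\pi(c)$, $k(x)$ the \emph{kind} of $x$, and $\chi(c)$ the \emph{color} of $c$. A \emph{subtree} is a set of nodes closed under $\pi$, with the induced kinds and colors. Embeddings of trees preserve all this structure.

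For $c\in P$, $u\in\fin{\mu}$ and $j\in J$, put
\[
\seq{c,u,j}=|u\cap j(k(\pi(c)))| \bmod 2 .
\]
The structure $M(\TT)$ has as universe the disjoint union of $X$, $P$, and the sets
\[
Y=J\times\fin{P},\qquad R=\{(c,u)\in P\times\fin{\mu}: |u|\equiv\chi(c)\bmod 2\}.
\]
Its vocabulary consists of:
\begin{enumerate}
\item Unary predicates for $P$, for $R$, for each $k^{-1}(n)$ with $n<\theta$, and for each $Y_j=\{j\}\times\fin{P}$ with $j\in J$.
\item The graphs of $\pi$ and of the map $\rho:R\to P$ given by $\rho(c,u)=c$.
\item A relation $Q\subseteq R\times Y$, where $Q((c,u),(j,a))$ holds if and only if $\seq{c,u,j}=1_a(c)$. Here $1_a$ is the characteristic function of $a$.
\end{enumerate}
\end{defin}

The coloring is \emph{not} in the vocabulary. For $y=(j,a)$ and $y'=(j,a')$, put $d(y,y')=a\sd a'$. This set can be read off the structure: if $\rho(r)=c$, then $c\in d(y,y')$ if and only if exactly one of $Q(r,y)$ and $Q(r,y')$ holds.

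\begin{lem}\label{iso-lem}
Let $\TT$ and $\TT'$ be trees. Let $\sigma$ be a bijection between their nodes which preserves $X$, $P$, $\pi$ and $k$, but not necessarily colors. Let $v=\seq{v_c:c\in P}$ be finite subsets of $\mu$ such that:
\begin{enumerate}
\item[(a)] $|v_c|\equiv\chi(c)+\chi'(\sigma c)\bmod 2$ for all $c\in P$.
\item[(b)] For each $j\in J$, the set $g_j=\{c\in P:\seq{c,v_c,j}=1\}$ is finite.
\end{enumerate}
Then $\sigma$ extends to an isomorphism $F_{\sigma,v}:M(\TT)\cong M(\TT')$, given by
\[
(c,u)\mapsto(\sigma c,u\sd v_c),\qquad (j,a)\mapsto(j,\sigma[a\sd g_j]).
\]
Every isomorphism from $M(\TT)$ onto $M(\TT')$ has this form.
\end{lem}
\begin{proof}
By (a) and (b), $F_{\sigma,v}$ is a bijection. It preserves $Q$ because both sides of the equation defining $Q$ change by $\seq{c,v_c,j}$. The other relations are clearly preserved.

Conversely, let $F$ be an isomorphism and let $\sigma$ be its restriction to the nodes. Define finite sets $g_j$ by $F(j,\emptyset)=(j,\sigma[g_j])$. Since $F$ preserves $d$, we have $F(j,a)=(j,\sigma[a\sd g_j])$. Suppose $F(c,u)=(\sigma c,u')$. Preservation of $Q$ at the pair $((c,u),(j,\emptyset))$ gives
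\[
\seq{c,u\sd u',j}=1_{g_j}(c)\qquad\text{for all }j\in J.
\]
Taking $j=j_\xi$ shows that $u\sd u'=\{\xi:c\in g_{j_\xi}\}$, which does not depend on $u$. Call this set $v_c$. Then (a) and (b) hold, and $F=F_{\sigma,v}$.
\end{proof}

\begin{defin}
Let $\K$ be the class of structures isomorphic to some $M(\TT)$. A \emph{presentation} of $M\in\K$ is an isomorphism from $M$ onto some $M(\TT)$. We put $M\lea N$ if $M\subseteq N$ and some presentation $N\cong M(\TT')$ maps $M$ onto $M(\TT)$ for a subtree $\TT$ of $\TT'$.
\end{defin}

The next lemma says that, over a fixed model, $\K$ is just the class of trees.

\begin{lem}\label{pres-lem} \
\begin{enumerate}
\item If $M\lea N$, every presentation $M\cong M(\TT)$ extends to a presentation $N\cong M(\TT')$ with $\TT$ a subtree of $\TT'$.
\item If $M\lea M(\TT')$ and $M$ contains $(j,\emptyset)$ for every $j\in J$, then $M=M(\TT)$ for a subtree $\TT$ of $\TT'$.
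\item A $\K$-embedding $M(\TT_1)\to M(\TT_2)$ which fixes every $(j,\emptyset)$ is induced by an embedding of trees.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $M=M(\ST)$ and $N=M(\ST')$, with $\ST$ a subtree of $\ST'$. The given presentation is some $F_{\sigma,v}$. Form $\TT'$ by attaching to $\TT$, along $\sigma$, a copy of the nodes of $\ST'\setminus\ST$ with their kinds and colors. Extend $\sigma$ accordingly, and put $v_c=\emptyset$ for the new children $c$. The sets $g_j$ do not change, so Lemma \ref{iso-lem} gives the desired extension.

(2) Whenever $M\lea N$, the nodes of $M$ are closed under $\pi$, $R^M=\rho^{-1}[P^M]$, and for any $y\in Y_j^M$,
\[
Y_j^M=\{y'\in Y_j^N:d(y,y')\subseteq P^M\}.
\]
Indeed, these statements are true in a presentation witnessing $M\lea N$, and they are invariant under isomorphism. Apply them with $y=(j,\emptyset)$.

(3) By (2), the embedding is an isomorphism $F_{\sigma,v}$ onto $M(\TT)$ for a subtree $\TT$ of $\TT_2$. All the sets $g_j$ are empty. Using the functions $j_\xi$, we see that all the $v_c$ are empty. By (a), $\sigma$ preserves colors.
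\end{proof}

\begin{lem}\label{aec-lem}
$\K$ is an AEC with $\LS(\K)=\mu$. It has amalgamation, joint embedding and no maximal models, in each $\lambda\ge\mu$ and globally.
\end{lem}
\begin{proof}
Transitivity of $\lea$ follows from Lemma \ref{pres-lem}(1). For coherence, suppose $M_0\subseteq M_1\lea M_2$ and $M_0\lea M_2$. Take a presentation witnessing $M_0\lea M_2$. By Lemma \ref{pres-lem}(2), $M_1$ also comes from a subtree, so $M_0\lea M_1$.

Let $\seq{M_i:i<\delta}$ be increasing. If $M_i\lea N$ for all $i$, take a presentation witnessing $M_0\lea N$. Again each $M_i$ comes from a subtree, hence so does the union, and $\bigcup_iM_i\lea N$. In general, we can present the $M_i$ coherently by induction on $i$, using Lemma \ref{pres-lem}(1) and, at limit stages, the previous sentence. Then $\bigcup_iM_i\cong M(\bigcup_i\TT_i)$, which gives the remaining chain axioms.

The vocabulary has size $\mu$, and $\|M(\TT)\|=|\TT|+\mu$. Every $b\in M(\TT)$ has a least subtree $\supp(b)$ with $b\in M(\supp(b))$, and this subtree is finite. Hence $\LS(\K)=\mu$.

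To amalgamate two extensions of $M$, extend one presentation of $M$ to both, and amalgamate the trees disjointly. Joint embedding and no maximal models follow by taking disjoint unions of trees.
\end{proof}

\begin{lem}\label{ss-lem}
$\K$ is $\mu$-tame. For every $\lambda\ge\mu$, it is $\lambda$-superstable and has $\lambda$-symmetry. Moreover, a type over the union of \emph{any} increasing chain in $\K_\lambda$ of length less than $\lambda^+$ does not $\lambda$-split over some member of the chain.
\end{lem}
\begin{proof}
By Lemma \ref{pres-lem}(1), every type $p$ over $M(\TT)$ is realized by some $b\in M(\TT')$, where $\TT'$ extends $\TT$. Let $b'\in M(\TT'')$ be another such element. We claim that $b$ and $b'$ have the same type over $M(\TT)$ if and only if:
\begin{itemize}
\item[$(*)$] $\supp(b)\cap\TT=\supp(b')\cap\TT$, and some isomorphism of trees from $\supp(b)$ onto $\supp(b')$ fixes this intersection pointwise and induces a map sending $b$ to $b'$.
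\end{itemize}
If $(*)$ holds, we get an isomorphism $M(\TT\cup\supp(b))\cong M(\TT\cup\supp(b'))$ over $M(\TT)$ sending $b$ to $b'$. Conversely, take an amalgam over $M(\TT)$ which identifies $b$ and $b'$, and present it over $M(\TT)$. By Lemma \ref{pres-lem}(3), both embeddings are induced by embeddings of trees over $\TT$. These preserve supports, so $(*)$ holds.

Thus $p$ is described by a finite subtree $\ST_p=\supp(b)\cap\TT$, together with one of at most $\mu$ isomorphism types of pairs $(\supp(b),b)$ over $\ST_p$. This gives stability in every $\lambda\ge\mu$. The restriction of $p$ to $M(\TT_0)$ has the same description whenever $\ST_p\subseteq\TT_0\subseteq\TT$. So distinct types $p$ and $q$ differ on $M(\ST_p\cup\ST_q)$, which gives $\mu$-tameness.

Suppose $\ST_p\subseteq\TT_0\subseteq\TT$. By Lemma \ref{pres-lem}(2),(3), an isomorphism over $M(\TT_0)$ between two intermediate models is induced by an isomorphism of subtrees fixing $\TT_0$. It therefore preserves the description of $p$. So $p$ does not split over $M(\TT_0)$. Given a chain, present it coherently. The finite tree $\ST_p$ lies in one of its members, which proves the last assertion and hence superstability.

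Finally, in an AEC with amalgamation, $\lambda$-symmetry follows from $\lambda$-superstability and $\lambda$-tameness \cite[6.9]{VV17}.
\end{proof}

Call a tree \emph{full} if it has $\mu$ nodes, $X$ has $\mu$ elements of each kind, and each $x\in X$ has $\mu$ children of each color.

\begin{lem}\label{limit-char}
A model in $\K_\mu$ is limit if and only if it is isomorphic to $M(\TT)$ for a full tree $\TT$. All limit models in $\K_\mu$ are isomorphic.
\end{lem}
\begin{proof}
Suppose that $\TT\subseteq\TT'$ and $M(\TT')$ is universal over $M(\TT)$. By Lemma \ref{pres-lem}(3), every extension of $\TT$ of size at most $\mu$ embeds into $\TT'$ over $\TT$. So $\TT'$ has $\mu$ elements of each kind, and each $x\in X^{\TT}$ has $\mu$ children of each color in $\TT'$. Presenting coherently a chain which witnesses that a model is limit, we see that the resulting tree is full. Limit models exist and any two full trees are isomorphic, so the lemma follows.
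\end{proof}

For a tree $\TT$ and $n<\theta$, let $\TT+n$ be obtained from $\TT$ by adding one node $x$ of kind $n$, with $\mu$ children, \emph{all of color $0$}. This tree is not full. Nevertheless:

\begin{lem}\label{one-node}
If $M(\TT)\in\K_\mu$ is limit, then $M(\TT+n)$ is limit.
\end{lem}
\begin{proof}
Take an isomorphism $M(\TT)\cong M(\ST)$ with $\ST$ full. As in the proof of Lemma \ref{pres-lem}(1), it extends to an isomorphism $M(\TT+n)\cong M(\ST+n)$.

Choose distinct children $c_\xi$, for $\xi<\mu$, of the new node of $\ST+n$, leaving $\mu$ of its children unchosen. Let $\ST'$ be the result of giving each $c_\xi$ color $1$. Then $\ST'$ is full. Put $v_{c_\xi}=\{\xi\}$, and $v_c=\emptyset$ for all other $c$. For each $j\in J$, the set $g_j=\{c_\xi:\xi\in j(n)\}$ is finite. By Lemma \ref{iso-lem}, $M(\ST+n)\cong M(\ST')$.
\end{proof}

\begin{lem}\label{bad-chain}
For some limit ordinal $\delta\le\theta$, there is an increasing continuous chain $\seq{M_i:i\le\delta}$ in $\K_\mu$ such that $M_i$ is limit for all $i<\delta$, but $M_\delta$ is not limit.
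\end{lem}
\begin{proof}
Let $\TT_0$ be full. For $n<\theta$, let $\TT_{n+1}=\TT_n+n$, with new node $x_n$. Take unions at limits, and put $M_n=M(\TT_n)$.

We claim that $M_\theta$ is not limit. Otherwise, there is an isomorphism $F_{\sigma,v}:M(\TT_\theta)\cong M(\TT')$ with $\TT'$ full. For each $n<\theta$, the node $\sigma(x_n)$ has a child $\sigma(c_n)$ of color $1$. The child $c_n$ of $x_n$ has color $0$, so $|v_{c_n}|$ is odd. Since $J$ is a guessing family, there is $j\in J$ such that $v_{c_n}\subseteq j(n)$ for infinitely many $n$. For each such $n$, we have $\seq{c_n,v_{c_n},j}=1$. Thus $g_j$ is infinite, contradicting Lemma \ref{iso-lem}.

Let $\delta\le\theta$ be least such that $M_\delta$ is not limit. Then $\delta\neq0$, and by Lemma \ref{one-node} $\delta$ is not a successor.
\end{proof}

A subclass of $\K_\mu$ is \emph{cofinal} if every member of $\K_\mu$ embeds into one of its models. We always give such a subclass the induced ordering.

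\begin{thm}[Superstability without a good frame]\label{main-thm}
Let $\mu$ be an infinite cardinal with $\mu^{\aleph_0}=\mu$ or $\mu\ge\beth_\omega$. There is an AEC $\K$ with $\LS(\K)=\mu$ such that:
\begin{enumerate}
\item $\K$ is $\mu$-tame and has amalgamation, joint embedding and no maximal models.
\item For every $\lambda\ge\mu$, $\K$ is $\lambda$-superstable and has $\lambda$-symmetry.
\item All limit models in $\K_\mu$ are isomorphic, but (U) fails.
\item $\K$ has no superlimit in $\mu$, and no cofinal subclass of $\K_\mu$ carries a good $\mu$-frame.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{guess-exist} provides a guessing family. Lemmas \ref{aec-lem}, \ref{ss-lem}, \ref{limit-char} and \ref{bad-chain} give (1)--(3).

Suppose that $M^*\in\K_\mu$ is a superlimit. Since $M^*$ is universal, we can build an $\omega$-chain of copies of $M^*$, each universal over the previous one. Its union is both a limit model and a copy of $M^*$. So the limit models are exactly the copies of $M^*$, and (U) holds, a contradiction. Finally, the class of a good $\mu$-frame has a superlimit. If that class were cofinal in $\K_\mu$, its superlimit would be a superlimit of $\K$.
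\end{proof}

\subsection{Naming parameters does not help}

\begin{cor}\label{constants}
Let $\mu$ be as in Theorem \ref{main-thm}. There is a $\mu$-tame, $\mu$-superstable AEC $\K^*$ with amalgamation, joint embedding and no maximal models which has the following property. For every $N_0\in\K^*_\mu$, the class obtained by naming the elements of $N_0$ has no superlimit in $\mu$.
\end{cor}
\begin{proof}
Let $\K$ be the class constructed above. A model of $\K^*$ is a nonempty disjoint union of models of $\K$, called its \emph{blocks}, with an equivalence relation whose classes are the blocks. An extension is strong if it is strong on each block. The AEC axioms, amalgamation, joint embedding and no maximal models are inherited block by block.

A type over $M\in\K^*$ is either a $\K$-type over a block of $M$, or the $\K$-type over $\emptyset$ of an element lying in a new block. There are at most $\mu$ types of the second sort, as every model in $\K_\mu$ embeds into the limit model, and they split over no submodel. So tameness, stability in $\mu$ and the local character of splitting follow from Lemma \ref{ss-lem}.

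If $M'$ is universal over $M$ in $\K^*_\mu$, then each block of $M'$ meeting $M$ is universal over its intersection with $M$, and $M'$ has $\mu$ blocks disjoint from $M$. Hence all blocks of a limit model of $\K^*_\mu$ are limit models of $\K_\mu$.

Suppose $N$ is a superlimit over $N_0$. As in the proof of Theorem \ref{main-thm}, $N$ is limit over $N_0$. So it has $\mu$ blocks disjoint from $N_0$, all isomorphic to the limit model of $\K_\mu$. Let $\seq{M_i:i\le\delta}$ be as in Lemma \ref{bad-chain}. Then $N\sqcup M_i\cong_{N_0}N$ for $i<\delta$. But the union $N\sqcup M_\delta$ has a block which is not limit, so it is not isomorphic to $N$.
\end{proof}

\subsection{Countable chains and the bounding number}

From here on, $\K$ is again an arbitrary AEC. We recall two standard facts \cite[II.1.16]{She09}, \cite[1.3.6]{SV99}.

\begin{fact}\label{limit-fact}
Assume that $\mu\ge\LS(\K)$, $\K_\mu$ has amalgamation, and $\K$ is stable in $\mu$.
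\begin{enumerate}
\item If $\seq{M_i:i\le\mu}$ is increasing continuous in $\K_\mu$ and each $M_{i+1}$ realizes all types over $M_i$, then $M_\mu$ is universal over $M_0$. In particular, limit extensions of every length exist.
\item Two limit models over $M$ whose lengths have the same cofinality are isomorphic over $M$. If $\K_\mu$ has joint embedding, any two limit models whose lengths have the same cofinality are isomorphic.
\end{enumerate}
\end{fact}

\begin{thm}\label{b-thm}
Under the hypotheses of Fact \ref{limit-fact}, assume that $\mu<\bb$. If $\seq{M_n:n<\omega}$ is an increasing chain of $(\mu,\omega)$-limit models, then its union $M_\omega$ is isomorphic to $M_0$.
\end{thm}
\begin{proof}
We first approximate each inclusion $M_n\to M_{n+1}$ by isomorphisms. Let $\seq{A_k:k<\omega}$ and $\seq{B_k:k<\omega}$ witness that $M_n$ and $M_{n+1}$ are $(\mu,\omega)$-limit. Let $N$ be $(\mu,\omega)$-limit over $M_{n+1}$. Then $N$ is also $(\mu,\omega)$-limit over each $A_k$ and each $B_k$. So $M_n\cong_{A_k}N\cong_{B_k}M_{n+1}$. The composite $\sigma_{n,k}:M_n\cong M_{n+1}$ fixes $A_k\cap B_k$ pointwise. Thus for each $t\in M_n$ there is $h_n(t)<\omega$ such that $\sigma_{n,k}(t)=t$ for all $k\ge h_n(t)$.

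For $s\in{}^n\omega$, let $f_s=\sigma_{n-1,s(n-1)}\circ\dots\circ\sigma_{0,s(0)}$, an isomorphism from $M_0$ onto $M_n$. Consider the following functions of $s\in{}^{<\omega}\omega$, where $n$ is the length of $s$:
\begin{itemize}
\item For $t\in M_0$, the function $s\mapsto h_n(f_s(t))$.
\item For $t\in M_\omega$, the function with value $h_n(t)$ if $t\in M_n$, and $0$ otherwise.
\end{itemize}
There are fewer than $\bb$ of them, so some $D:{}^{<\omega}\omega\to\omega$ dominates each of them outside a finite set. Define $\eta\in{}^\omega\omega$ by $\eta(n)=D(\eta\rest n)$, and put $f_n=f_{\eta\rest n}$.

By the first family of functions, $f_n(t)$ is eventually constant for each $t\in M_0$. The pointwise limit $f:M_0\to M_\omega$ is injective and preserves atomic formulas and their negations. By the second family, each $t\in M_\omega$ is fixed by $\sigma_{n,\eta(n)}$ for all $n$ beyond some $m$. Then $f(f_m^{-1}(t))=t$. So $f$ is onto, hence an isomorphism.
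\end{proof}

\section{Local character for countable chains}

\emph{Throughout this section, $\K$ is $\mu$-superstable.} We do not assume symmetry or uniqueness of limit models. We omit $\mu$ from ``$\mu$-fork'' and ``$\mu$-split''. A \emph{universal chain} is an increasing continuous chain of limit models in $\K_\mu$ in which each successor is universal over its predecessor.

There is a saturated model $\sea$ of size $\mu^+$, unique up to isomorphism. Every model of size $\mu$ or $\mu^+$ embeds into it, and it is the union of a universal chain of length $\mu^+$. Every embedding into $\sea$ of a submodel of size $\mu$ extends to an automorphism. Unless we say otherwise, models are strong submodels of $\sea$ of size $\mu$.

The first part of the next fact is \cite[2.5]{Vas17}. The second rests on \cite[2.16]{Vas17} and is collected in \cite[\S2]{Vas19}.

\begin{fact}\label{forking-fact} \
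\begin{enumerate}
\item Let $M_0\lea M\lea N$, with $M$ universal over $M_0$. A type over $M$ which does not split over $M_0$ has exactly one extension to $N$ which does not split over $M_0$.
\item Among limit models, nonforking is invariant, monotone and transitive. Every type has a unique nonforking extension to each larger limit model. A type over the union of a universal chain of length less than $\mu^+$ does not fork over some member of the chain.
\end{enumerate}
\end{fact}

\begin{defin}
A \emph{global type} $\bq$ assigns to each model $N$ a type $\bq\rest N\in\gS(N)$, compatibly with restriction, and is based on some limit model. Here $\bq$ is \emph{based on} the limit model $M$ if $\bq\rest N$ does not fork over $M$ whenever $M\lea N$.
\end{defin}

We use the following consequences of Fact \ref{forking-fact}(2) freely.
\begin{itemize}
\item Each type over a limit model $M$ extends to exactly one global type based on $M$. For a global type $\bq$, we write $\bq^M$ for the global type based on $M$ which extends $\bq\rest M$.
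\item A global type based on $M$ is based on every larger limit model.
\item Let $M$ be the union of a universal chain of length less than $\mu^+$. A global type based on $M$ is based on some member of the chain. Two types over $M$ which agree on every member of the chain are equal.
\end{itemize}

\begin{defin}
Let $M\lea A$ and $M\lea B$ be limit models. We say that $A$ is \emph{free from $B$ over $M$} if $\bq\rest B=\bq^M\rest B$ for every global type $\bq$ based on $A$. Equivalently, each such $\bq\rest B$ does not fork over $M$.
\end{defin}

Freeness is invariant under automorphisms, and it is preserved when $A$ or $B$ is replaced by a smaller limit model containing $M$. We will obtain free amalgams by reflecting a configuration of size $\mu^+$. The next lemma is the usual direct limit construction.

\begin{lem}\label{realize}
Let $C$ be saturated of size $\mu^+$. There is an extension $C'$ of size $\mu^+$ such that, for every global type $\bp$ of $C$, some $c_\bp\in C'$ realizes $\bp\rest N$ for all $N\lea C$ of size $\mu$.
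\end{lem}
\begin{proof}
Write $C$ as the union of a universal chain $\seq{N_\alpha:\alpha<\mu^+}$. We first treat a single $\bp$. Let $c\in C$ realize $\bp\rest N_0$. We build an increasing continuous sequence of embeddings $g_\alpha:N_\alpha\to C$ such that $c$ realizes $g_\alpha(\bp\rest N_\alpha)$.

Let $g_0$ be the identity. Given $g_\alpha$, extend it to an automorphism $g$ of $C$, and let $c'$ realize $g(\bp\rest N_{\alpha+1})$. Some automorphism $h$ over $g_\alpha[N_\alpha]$ sends $c'$ to $c$. Put $g_{\alpha+1}=hg\rest N_{\alpha+1}$. At a limit stage the union works, since the two types in question agree along a universal chain. Identifying $C$ with its image under $\bigcup_\alpha g_\alpha$ gives an extension realizing $\bp$.

Every global type of $C$ is based on some $N_\alpha$, so there are at most $\mu^+$ of them. We realize them one at a time along a continuous chain of length $\mu^+$. At each step, pass to a saturated extension of size $\mu^+$, extend the given type to a global type with the same base, and apply the construction above.
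\end{proof}

\begin{thm}[Free amalgamation]\label{free-thm}
Assume that $\K$ is $\mu$-superstable. If $M\lea A$ and $M\lea B$ are limit models, there is an embedding $f:B\to\sea$ over $M$ such that $A$ is free from $f[B]$ over $M$.
\end{thm}
\begin{proof}
Build an increasing continuous chain $\seq{C_i:i\le\mu}$ of models of size $\mu^+$ as follows. The model $C_0$ is saturated. Given $C_i$, let $D_i$ be a saturated extension of size $\mu^+$, and let $C_{i+1}$ be obtained from $D_i$ by Lemma \ref{realize}. We may assume that $C_\mu\lea\sea$.

Write each model $Z$ among $\sea$, the $C_i$ and the $D_i$ as the union of an increasing continuous chain $\seq{Z^\alpha:\alpha<\mu^+}$ in $\K_\mu$. For $\sea$, $C_0$ and the $D_i$, use universal chains.

Let $\bq$ be a global type of $\sea$. For each limit $\xi<\mu^+$, $\bq\rest C_0^\xi$ does not fork over an earlier $C_0^\gamma$. By Fodor's lemma and monotonicity, there is $\gamma(\bq)<\mu^+$ such that $\bq\rest C_0^\xi$ does not fork over $C_0^{\gamma(\bq)}$ for all $\xi\ge\gamma(\bq)$.

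At most $\mu$ global types are based on any one model. So there is a club $E\subseteq\mu^+$ of limit ordinals such that for $\alpha\in E$ and $\beta<\alpha$:
\begin{enumerate}
\item $Z^\alpha=Z\cap\sea^\alpha$ for each of the models $Z$ above.
\item If $\bp$ is a global type of $D_i$ based on $D_i^\beta$, then $c_\bp\in C_{i+1}^\alpha$.
\item If $\bq$ is based on $\sea^\beta$, then $\gamma(\bq)<\alpha$.
\end{enumerate}

Fix $\alpha\in E$. By (1), $\seq{C_i^\alpha:i\le\mu}$ is increasing continuous. Each type over $C_i^\alpha$ extends to a global type of $D_i$ based on $D_i^\alpha$, hence on some $D_i^\beta$ with $\beta<\alpha$. By (2), it is realized in $C_{i+1}^\alpha$. Fact \ref{limit-fact}(1) now shows that $C_\mu^\alpha$, and so $\sea^\alpha$, is universal over $C_0^\alpha$. The model $C_0^{\alpha+1}$ is also universal over $C_0^\alpha$. Every global type based on $\sea^\alpha$ is based on some $\sea^\beta$ with $\beta<\alpha$. So by (3), $\sea^\alpha$ is free from $C_0^{\alpha+1}$ over $C_0^\alpha$.

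Choose $\alpha\in E$ with the same cofinality as a chain witnessing that $M$ is limit. By Fact \ref{limit-fact}(2), after moving $M$, $A$ and $B$ by an automorphism we may assume that $M=C_0^\alpha$. By universality, there are automorphisms $g$ and $h$ over $M$ with $g[A]\lea\sea^\alpha$ and $h[B]\lea C_0^{\alpha+1}$. Then $g[A]$ is free from $h[B]$ over $M$, so $f=g^{-1}h\rest B$ is as required.
\end{proof}

Next we extend a finite chain freely at all its levels at once.

\begin{lem}\label{column}
Let $A_0\lea\dots\lea A_m$ be limit models, and let $M'\in\K_\mu$ extend $A_0$. There are limit models $B_0\lea\dots\lea B_m$ and an embedding of $M'$ into $B_0$ over $A_0$ such that, for all $l\le m$, $B_l$ is universal over $A_l$ and $A_m$ is free from $B_l$ over $A_l$.
\end{lem}
\begin{proof}
We use induction on $m$. For $m=0$, let $B_0$ be limit over a copy of $M'$ over $A_0$.

Suppose $B_0,\dots,B_m$ work for $A_0,\dots,A_m$. Move them by an automorphism over $A_m$, using Theorem \ref{free-thm}, so that $A_{m+1}$ is free from $B_m$ over $A_m$. The earlier requirements are preserved. Let $B_{m+1}$ be limit over a model containing $B_m\cup A_{m+1}$. Trivially, $A_{m+1}$ is free from $B_{m+1}$ over $A_{m+1}$.

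Let $l\le m$ and let $\bq$ be based on $A_{m+1}$. Then $\bq\rest B_l=\bq^{A_m}\rest B_l$. This type does not fork over $A_l$, because $A_m$ is free from $B_l$ over $A_l$.
\end{proof}

\begin{thm}[Local character]\label{lc-thm}
Assume that $\K$ is $\mu$-superstable. Let $\seq{M_i:i<\delta}$ be an increasing chain of limit models in $\K_\mu$, where $\delta<\mu^+$ has cofinality $\omega$. Let $M_\delta$ be its union.
\begin{enumerate}
\item Every $p\in\gS(M_\delta)$ does not fork over some $M_i$ with $i<\delta$.
\item Two types over $M_\delta$ which agree on every $M_i$ are equal.
\item If $p\in\gS(M_\delta)$ and no $p\rest M_i$ forks over $M_0$, then $p$ does not fork over $M_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Passing to a cofinal subchain, assume that $\delta=\omega$. We build increasing embeddings $f_k:M_k\to\sea$ and a triangular array of limit models $\seq{A_{n,k}:n\le k<\omega}$ such that, for all $n\le k$:
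\begin{itemize}
\item[(a)] $f_k[M_k]=A_{k,k}\lea A_{k-1,k}\lea\dots\lea A_{0,k}$.
\item[(b)] $A_{n,k+1}$ is universal over $A_{n,k}$.
\item[(c)] $A_{0,k}$ is free from $A_{n,k+1}$ over $A_{n,k}$.
\end{itemize}

\underline{The construction}: Let $f_0$ be any embedding. Given stage $k$, apply Lemma \ref{column} to the finite chain in (a) and a copy of $M_{k+1}$ over $f_k[M_k]$. This gives $A_{k,k+1}\lea\dots\lea A_{0,k+1}$ satisfying (b) and (c), and an extension $f_{k+1}:M_{k+1}\to A_{k,k+1}$ of $f_k$. Let $A_{k+1,k+1}$ be its image.

\underline{The conclusion}: Identify the chain with its image under $\bigcup_kf_k$, so that $A_{k,k}=M_k$. By (b), each row $\seq{A_{n,k}:n\le k<\omega}$ is a universal chain. By (a), its union $A_n$ contains $M_\omega$.

Let $p\in\gS(M_\omega)$. Extend $p$ to a type over $A_0$, and then to a global type $\bq$ based on $A_0$. Fix $n$ such that $\bq$ is based on $A_{0,n}$, and put $\bp=\bq^{M_n}$. We show by induction on $k\ge n$ that
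\[
\bq\rest A_{n,k}=\bp\rest A_{n,k}.
\]
For $k=n$, this is the definition of $\bp$. Suppose it holds for $k$. Since $\bp$ is based on $A_{n,k}$, we have $\bq^{A_{n,k}}=\bp$. Since $\bq$ is based on $A_{0,k}$, (c) gives $\bq\rest A_{n,k+1}=\bp\rest A_{n,k+1}$.

Row $n$ is a universal chain, so $\bq\rest A_n=\bp\rest A_n$. Restricting to $M_\omega$, we obtain $p=\bp\rest M_\omega$. Thus every type over $M_\omega$ is the restriction of a global type based on some $M_n$. This gives (1). Two global types based on the same $M_n$ are equal if they agree on $M_n$, which gives (2). For (3), apply (2) to $p$ and the restriction to $M_\omega$ of the global type based on $M_0$ that extends $p\rest M_0$.
\end{proof}

Suppose that $\K$ has amalgamation and no maximal models and is categorical in some $\lambda>\mu\ge\LS(\K)$. Then $\K$ is $\mu$-superstable by a theorem of Shelah and Villaveces (see \cite[2.2]{Vas17}). So, in the setting of \cite[1.1]{Vas17}, condition (5+) holds in ZFC for all chains of countable cofinality.

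\subsection{Nonsplitting over a limit model is transitive}

\begin{cor}\label{trans-cor}
Assume that $\K$ is $\mu$-superstable. Let $M\in\K_\mu$ be limit and let $N\in\K_\mu$ be universal over $M$. Suppose that $p\in\gS(N)$ does not split over $M$.
\begin{enumerate}
\item $p$ does not fork over $M$.
\item If $M$ is universal over $M_0$ and $p\rest M$ does not split over $M_0$, then $p$ does not split over $M_0$.
\end{enumerate}
\end{cor}
\begin{proof}
Choose $A\lea N$ limit over $M$, and let $\bq$ be the global type based on $A$ which extends $p\rest A$. By Fact \ref{forking-fact}(1), $p\rest A$ has an extension to each larger limit model which does not split over $M$. Such an extension does not fork over $A$, so it is the restriction of $\bq$. Hence no restriction of $\bq$ to an extension of $M$ splits over $M$. By the uniqueness in Fact \ref{forking-fact}(1), $p=\bq\rest N$.

By Theorem \ref{free-thm}, there is $f:A\to\sea$ over $M$ such that $A$ is free from $f[A]$ over $M$. By nonsplitting, $f(\bq\rest A)=\bq\rest f[A]$, and by freeness this type does not fork over $M$. By invariance, $\bq\rest A$ does not fork over $M$. So $\bq$ is based on $M$, which proves (1).

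For (2), let $N'$ be a limit model extending $N$. The extension of $p\rest M$ to $N'$ which does not split over $M_0$ does not fork over $M$, so it equals $\bq\rest N'$. Therefore $p=\bq\rest N$ does not split over $M_0$.
\end{proof}

\end{document}
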